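\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{prop}[condition]{Proposition}
\newtheorem{cor}[condition]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\D}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\nn}[1]{\lVert #1\rVert_{(N)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Stable limits without a spectral gap]
{Stable limit theorems for additive functionals of a Markov chain without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F17, 60J05; secondary 60G52, 60K37}
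\keywords{Stable processes, reversible Markov chains, Dirichlet form,
Kipnis--Varadhan theorem, uniformly integrable operators, random conductances}

\begin{document}

\begin{abstract}
Let $\{X_n\}$ be a stationary Markov chain and $\Psi$ a function of its state with
regularly varying tails of index $\alpha\in(0,2)$. We ask when the normalized sums of
$\Psi(X_n)$ converge to the same stable L\'evy process as in the independent case. We give
sufficient conditions in terms of the Dirichlet form, which require neither a spectral gap
nor mixing. For reversible chains a localized form of these conditions is necessary and
sufficient, for every $\alpha$. For an arbitrary chain with a nonatomic invariant law, we
show that the limit theorem holds for all such $\Psi$ if and only if the transition
operator is ergodic and uniformly integrable in $L^2$. As an application we treat the clock
of a random walk among random conductances with dead ends. It obeys the limit theorem
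exactly when $d\ge2$ or $\alpha<4/3$.
\end{abstract}

\maketitle

\section{Introduction}

Anomalous transport can often be traced to a small set of states in which a particle stays
for an exceptionally long time. A well-known instance is the phonon Boltzmann equation,
derived in \cite{BOS} from a harmonic chain with conservative noise. Long waves are seldom
scattered, so the distance that a phonon covers between two collisions has infinite
variance. Jara, Komorowski and Olla \cite{JKO} proved that the position of the phonon is
asymptotically $3/2$-stable. In that model the successive wave numbers form a Markov chain
with a spectral gap.

The same mechanism operates in disordered media, but there the gap is lost. A random walk
may occasionally step into a dead end that holds it for a long time. The environment seen
from the walker is a reversible Markov chain. It has functions that relax arbitrarily
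slowly, and it is not even strongly mixing.

Both examples lead to one question. Let $\{X_n,\,n\ge0\}$ be a stationary Markov chain with
marginal law $\pi$ and transition operator $P$. Let the law of $\Psi$ under $\pi$ be in the
domain of attraction of an $\alpha$-stable law, $\alpha<2$. When do the sums
$\sum_{n\le Nt}\Psi(X_n)$ have the scaling limit that they would have if the $X_n$ were
independent?

The first answers, for chains that regenerate or satisfy Doeblin's condition, go back to
Doeblin \cite{Do} and Nagaev \cite{Na}. For square integrable $\Psi$, regeneration was
later superseded by Gordin's martingale method \cite{Go}. Kipnis and Varadhan \cite{KV}
then showed that a reversible chain needs no gap at all: a bound on $\Psi$ in terms of the
Dirichlet form is enough.

The martingale method was applied to stable limits of Markov chains in \cite{JKO}. The main
theorem there assumes a spectral gap, domination of $P$ by a square integrable density and,
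for $\alpha\ge1$, a moment bound on $P\Psi$. Cattiaux and Manou-Abi \cite{CM} related such
hypotheses to mixing conditions. El Machkouri, Jakubowski and Voln\'y \cite{EJV} replaced
the density by uniform integrability of $P$ in $L^2$, and expressed the belief that this is
the minimal assumption of its kind. By results of Miclo \cite{Mi}, Wang \cite{Wa} and
Gl\"uck \cite{Gl}, an ergodic and uniformly integrable operator has a gap at the eigenvalue
$1$. These extensions thus remain in the setting of a gap.

A parallel line of work concerns general stationary sequences; see \cite{Da,BJMW}. The
closest result to ours is due to Tyran-Kami\'nska \cite{TK}. She proved that functional
convergence is equivalent to Poisson convergence of the large values together with
negligibility of the small ones. She then studied the first property under strong mixing
and verified the second under a $\rho$-mixing rate. This settles the functional problem for
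chains with a gap. We know of no analogue of the Kipnis--Varadhan theorem for stable
limits, and the purpose of this paper is to prove one, together with its converse.

Our conditions use as test functions the bounded functions of Dirichlet energy at most
$1/N$. The first condition says that these functions cannot detect that a large value of
$\Psi$ is about to occur. The second says that they cannot detect the local drift.
Theorem \ref{main} shows that such conditions are sufficient for every chain, and that
\emph{for reversible chains they characterize the functional limit theorem}. No gap,
density, mixing or moment assumption is made. Theorems 2.4 and 2.7 of \cite{JKO} are
special cases.

We next ask which chains, reversible or not, obey the limit theorem for \emph{every}
heavy-tailed $\Psi$. When $\pi$ has no atoms, Theorem \ref{global} shows that they are
exactly the ergodic chains with uniformly integrable $P$. The hypothesis proposed in
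\cite{EJV} is therefore necessary. For the corresponding question with Gaussian limits, see
Cuny and Lin \cite{CL}.

Finally, we apply both directions of Theorem \ref{main} to the walk with dead ends, and
determine exactly when its clock obeys the limit theorem (Theorem \ref{appl}).

\section{Preliminaries and the main results}

\subsection{The limiting processes}

Fix $\alpha\in(0,2)$ and $c_+,c_-\ge0$ with $c_*:=c_++c_->0$. Let $\nu$ be the measure on
$\mathbb R\setminus\{0\}$ with $\nu(\pm y>\lambda)=c_\pm\lambda^{-\alpha}$ for $\lambda>0$.
We denote by $Z$ the L\'evy process with
\[
\E e^{i\xi Z(t)}=\exp\Big\{t\int\big(e^{i\xi y}-1-i\xi\chi(y)\big)\,\nu(dy)\Big\}.
\]
Here $\chi(y)=0$ if $\alpha<1$, $\chi(y)=y$ if $\alpha>1$, and $\chi(y)=y1_{[|y|\le1]}$ if
$\alpha=1$. These are the types I, II and III of \cite{JKO}.

\subsection{The chain and the observable}

Let $\{X_n,\,n\ge0\}$ be a stationary Markov chain on a Polish space, with marginal $\pi$
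and transition operator $P$. We write $\pi(f)=\int f\,d\pi$, denote the norm of $L^p(\pi)$
by $\|\cdot\|_p$, and set
\[
P_0f:=Pf-\pi(f).
\]
The chain is \emph{reversible} if $P$ equals its adjoint $P^*$ in $L^2(\pi)$. It is
\emph{ergodic} if the only solutions of $Pu=u$ in $L^2(\pi)$ are constants. Neither
property is assumed unless stated. The Dirichlet form is
\[
\D(u):=\pi\big(u(I-P)u\big)=\tfrac12\E\big(u(X_1)-u(X_0)\big)^2 .
\]
For bounded $u,w$ it satisfies
\begin{equation}\label{leib}
\D(uw)^{1/2}\le\|u\|_\infty\D(w)^{1/2}+\|w\|_\infty\D(u)^{1/2}.
\end{equation}
For a reversible chain we also have the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
\big|\pi\big(u(I-P)v\big)\big|\le\D(u)^{1/2}\D(v)^{1/2}.
\end{equation}

\begin{condition}\label{tails}
The function $\Psi$ is real and measurable, and $T(\lambda):=\pi(|\Psi|>\lambda)$ is
regularly varying of index $-\alpha$. The constants $B_N\to\infty$ satisfy
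\[
\lim_{N\to\infty}N\pi(\pm\Psi>\lambda B_N)=c_\pm\lambda^{-\alpha},\qquad\lambda>0.
\]
\end{condition}

The power tails of \cite{JKO} correspond to $B_N=N^{1/\alpha}$. Put
$\Psi_N:=\Psi1_{[|\Psi|\le B_N]}$. Let $c_N=0$ if $\alpha<1$, $c_N=\pi(\Psi_N)$ if
$\alpha=1$, and $c_N=\pi(\Psi)$ if $\alpha>1$. We study
\[
Z_N(t):=\frac1{B_N}\sum_{n=1}^{[Nt]}\big(\Psi(X_n)-c_N\big),\qquad t\ge0.
\]
The notation $Z_N\Rightarrow Z$ means weak convergence in $D[0,\infty)$ with the $J_1$
topology.

\subsection{The result for a given observable}

Define
\begin{equation}\label{norm}
\U_N:=\{u:\ \|u\|_\infty\le1,\ \D(u)\le1/N\},\qquad
\nn g:=N\sup_{u\in\U_N}|\pi(ug)|,\quad g\in L^1(\pi).
\end{equation}
From the definition and \eqref{leib},
\begin{equation}\label{basic}
\nn{P_0g}\le2N\|g\|_1,\qquad\qquad \nn{wg}\le2\nn g\quad\text{for }w\in\U_N .
\end{equation}

\begin{condition}\label{jumps}
For every $\lambda>0$ and both signs,
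\[
\lim_{N\to\infty}\nn{P_01_{[\pm\Psi>\lambda B_N]}}=0 .
\]
\end{condition}

When $c_\pm>0$, this says that $\E[u(X_0)\mid\pm\Psi(X_1)>\lambda B_N]-\pi(u)\to0$
uniformly in $u\in\U_N$. The next condition concerns the rescaled \emph{local drift}
\[
V_N:=B_N^{-1}P_0\Psi_N .
\]

\begin{condition}\label{drift}
There are functions $w_N$ such that
\[
\|w_N\|_\infty\le1,\qquad\pi(w_N)\to1,\qquad N\D(w_N)\to0,\qquad\nn{w_NV_N}\to0 .
\]
\end{condition}

The cut-off $w_N$ discards a part of the state space that a reversible chain is unlikely to
see in $N$ steps. The choice $w_N\equiv1$ gives the simpler requirement $\nn{V_N}\to0$.

\begin{theorem}\label{main}
Assume Condition \ref{tails}.
\begin{enumerate}
\item[(i)] Suppose that Condition \ref{jumps} holds. Then $Z_N\Rightarrow Z$ if and only if
\begin{equation}\label{lln}
\max_{k\le N}\Big|\sum_{n=0}^{k-1}V_N(X_n)\Big|\to0\quad\text{in probability}.
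\end{equation}
This is the case if $\nn{V_N}\to0$, and the latter is automatic when $\alpha<1$.
\item[(ii)] Suppose that the chain is reversible. Then $Z_N\Rightarrow Z$ if and only if
Conditions \ref{jumps} and \ref{drift} hold. For $\alpha<1$, Condition \ref{jumps} alone is
necessary and sufficient.
\item[(iii)] Suppose that the chain is reversible, $\alpha<1$ and $\Psi\ge0$. If $Z_N(1)$
converges in law to $Z(1)$, then Condition \ref{jumps} holds, and hence $Z_N\Rightarrow Z$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\alpha>1$ and Condition \ref{jumps} holds, then $V_N$ may be replaced throughout by
$B_N^{-1}P_0\Psi$; this follows from Lemmas \ref{maxineq} and \ref{trunc} and
\eqref{basic}. Reversibility cannot be omitted from (ii). Indeed, let $\zeta_n$ be i.i.d.,
$X_n=(\zeta_n,\zeta_{n+1})$ and $\Psi(X_n)=\zeta_n$. Then $Z_N\Rightarrow Z$, but the
consequence \eqref{Psmall} of Condition \ref{jumps} fails.
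\end{remark}

The following corollary has the form of the Kipnis--Varadhan condition, but it does not
require reversibility.

\begin{cor}\label{kv}
Assume Condition \ref{tails}. Suppose that there is a bounded measurable function $\eta$
with $\eta(\lambda)^2=o(T(\lambda))$ as $\lambda\to\infty$, such that
\begin{equation}\label{kvcond}
\big|\pi\big(uP_01_{[\pm\Psi>\lambda]}\big)\big|\le\eta(\lambda)\,\D(u)^{1/2}
\end{equation}
for all bounded $u$, all $\lambda>0$ and both signs. Then $Z_N\Rightarrow Z$. In
particular, $Z_N\Rightarrow Z$ if
\begin{equation}\label{poinc}
\Var_\pi(u)\le C\D(u)\ \text{ for }u\in L^2(\pi),\qquad\text{and}\qquad
\|P1_{[|\Psi|>\lambda]}\|_2^2=o(T(\lambda)).
\end{equation}
\end{cor}

\begin{remark}
The special case \eqref{poinc} already contains both discrete time theorems of \cite{JKO}.
In their Theorem 2.4, the gap gives the Poincar\'e inequality. Their Condition 2.3 bounds
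$P1_{[|\Psi|>\lambda]}(x)$ by $C\int_{[|\Psi|\ge\lambda]}p(x,y)\pi(dy)$, where
$\sup_y\|p(\cdot,y)\|_2<\infty$. By Minkowski's inequality,
$\|P1_{[|\Psi|>\lambda]}\|_2=O(T(\lambda))$. Their moment assumptions on $P\Psi$ and
$P\Psi_N$ are not needed.

In their Theorem 2.7, Condition 2.5 of \cite{JKO} gives
$\|P1_{[|\Psi|>\lambda]}\|_\infty=O(T(\lambda))$. Condition 2.6 there provides an integer
$m$ and a probability $q$ with $\sum_{k=1}^mP^k(x,\cdot)\ge q/2$ for all $x$. Hence
\[
\tfrac12\Var_\pi(u)\le\sum_{k=1}^m\E\big(u(X_k)-u(X_0)\big)^2\le2m^3\D(u).
\]

For chains with a gap, the case \eqref{poinc} can also be extracted from \cite{TK}. The new
content of Theorem \ref{main} lies in the chains without a gap and in the converse
statements.
\end{remark}

\subsection{The result for all observables}

Following Wu \cite{Wu2}, we call $P$ \emph{uniformly integrable} if the family
$\{|Pf|^2:\|f\|_2\le1\}$ is uniformly integrable under $\pi$.

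\begin{theorem}\label{global}
Suppose that $\pi$ has no atoms. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The chain is ergodic and $P$ is uniformly integrable.
\item[(b)] $Z_N\Rightarrow Z$ for every $\alpha\in(0,2)$ and every $\Psi$ that satisfies
Condition \ref{tails}.
\item[(c)] For some $\alpha\in(0,2)$, we have $Z_N\Rightarrow Z$ for every $\Psi\ge0$ with
$\pi(\Psi>\lambda)\sim\lambda^{-\alpha}$.
\item[(d)] For some $\alpha\in(0,1)$, $Z_N(1)$ converges in law to $Z(1)$ for every
$\Psi\ge0$ with $\pi(\Psi>\lambda)\sim\lambda^{-\alpha}$.
\end{enumerate}
In \textup{(c)} and \textup{(d)} we take $B_N=N^{1/\alpha}$, $c_+=1$ and $c_-=0$. The
implication \textup{(a)}$\Rightarrow$\textup{(b)} holds also when $\pi$ has atoms.
\end{theorem}

\section{An application: The clock of a random walk with dead ends}

Assign i.i.d.\ conductances $b_{xy}\in[1,2]$ to the edges of $\mathbb Z^d$. To each site $x$
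attach one new vertex, a \emph{dead end}, by an edge of conductance $a_x$. The $a_x$ are
i.i.d., independent of the $b_{xy}$, and
\[
\mathbf P(a_x\le\varepsilon)=\varepsilon^\gamma,\qquad0<\varepsilon\le1,
\]
where $\gamma\in(0,1)$. We write $\omega$ for the environment, $\bE$ for its expectation and
$\theta_x$ for the shifts. A walker crosses each adjacent edge with probability
proportional to its conductance. Let $X_n=(\theta_{x_n}\omega,i_n)$, where $i_n=0$ if the
walker is at the site $x_n$, and $i_n=1$ if it is in the dead end attached to $x_n$.

For a function $u$ of the state put $u^i:=u(\cdot,i)$. The total conductance at the
position of the walker is $m^0=a_0+\sum_{|y|=1}b_{0y}$ or $m^1=a_0$. With
$M:=\bE(m^0+m^1)$, the chain is reversible with respect to
$\pi(u)=M^{-1}\bE[m^0u^0+m^1u^1]$, and we start it from $\pi$. Its Dirichlet form is
\begin{equation}\label{dirrw}
\D(u)=\frac1M\bE\Big[a_0(u^1-u^0)^2+\sum_{j=1}^db_{0e_j}(u^0\circ\theta_{e_j}-u^0)^2\Big].
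\end{equation}
The chain has no gap and is not strongly mixing. Indeed, as $L\to\infty$, the sign of
$\sum_{|x|\le L}(a_x-\bE a_0)$ has variance tending to $1$, while its probability of
changing in a fixed number of steps tends to $0$.

If edges are crossed at rates equal to their conductances, the mean holding time is
$\Psi:=1/m$. Thus $\sum_{n\le N}\Psi(X_n)$ is the clock of the continuous time walk,
averaged over the exponential holding variables. We have $\pi(\Psi)=2/M$ and, for
$\lambda\ge1$,
\[
\pi(\Psi>\lambda)=M^{-1}\bE\big[a_01_{[a_0<1/\lambda]}\big]
=\frac{\gamma}{\alpha M}\lambda^{-\alpha},\qquad\alpha:=1+\gamma\in(1,2).
\]
So Condition \ref{tails} holds with $B_N=N^{1/\alpha}$, $c_+=\gamma/(\alpha M)$ and $c_-=0$.

\begin{theorem}\label{appl}
In this model $Z_N\Rightarrow Z$ if and only if $d\ge2$ or $\alpha<4/3$.
\end{theorem}

The threshold reflects the fluctuations of order $N^{3/4}$ of a one-dimensional random walk
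in random scenery \cite{KS}. The proof uses only \eqref{dirrw} and needs no information on
the path of the walk. Below, $C$ denotes constants that do not depend on $N$ or $u$.

\subsection*{Verification of the hypotheses of part (i) of Theorem \ref{main}}

For bounded $u$, write $\simeq$ for equality up to an error $C\D(u)^{1/2}$. By
\eqref{dirrw}, for a fixed bounded function $F$ of $\omega$ and $|y|=1$,
\[
\bE[a_0Fu^1]\simeq\bE[a_0Fu^0],\qquad\bE[(F\circ\theta_y)u^0]\simeq\bE[Fu^0].
\]
Let $h:=a_0+\sum_{j=1}^db_{0e_j}-M/2$. The variables $h\circ\theta_x$ are i.i.d., bounded,
centered and not constant. Since $b_{0y}=b_{0,-y}\circ\theta_y$, the two rules give
\begin{equation}\label{meanu}
\pi(u)\simeq\bE u^0+\frac2M\bE[hu^0]
\end{equation}
and
\[
M\pi(uP\Psi)=\bE\Big[u^0\Big(1+\sum_{|y|=1}\frac{b_{0y}}{m^0\circ\theta_y}\Big)
+u^1\frac{a_0}{m^0}\Big]\simeq2\bE u^0 .
\]
Therefore
\begin{equation}\label{driftrw}
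\pi(uP_0\Psi)\simeq-\frac4{M^2}\bE[hu^0].
\end{equation}

Let $F$ be a bounded function of $(a_0,b_{0e_1},\dots,b_{0e_d})$. Its shifts are i.i.d., so
the spectral measure of $F-\bE F$ under $\{\theta_x\}$ is $\Var(F)\,dp$ on the torus
$[-\frac12,\frac12]^d$. If $u\in\U_N$, then by \eqref{dirrw} the spectral measure $\mu$ of
$u^0$ satisfies $\int(N^{-1}+|p|^2)\,d\mu\le C/N$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{spec}
|\Cov(F,u^0)|\le C\Big(\frac{G_N\Var(F)}N\Big)^{1/2},\qquad
G_N:=\int\frac{dp}{N^{-1}+|p|^2}.
\end{equation}
Here $G_N$ is of order $N^{1/2}$, $\log N$ and $1$ for $d=1$, $d=2$ and $d\ge3$,
respectively.

Let $A=[\Psi>\lambda B_N]$ with $\lambda B_N\ge1$, and let
$F=a_01_{[a_0<1/(\lambda B_N)]}$. Then $\bE F=M\pi(A)\le C/N$ and $\Var(F)\le C/(NB_N)$.
Moreover $\pi(uP1_A)=M^{-1}\bE[Fu^0]$, so
\[
\pi(uP_01_A)=M^{-1}\Cov(F,u^0)+\pi(A)\big(\bE u^0-\pi(u)\big).
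\]
By \eqref{meanu} and \eqref{spec},
\[
\nn{P_01_A}\le CG_N^{1/2}\big(B_N^{-1/2}+N^{-1/2}\big)\to0,
\]
because $\alpha<2$. Thus Condition \ref{jumps} holds in every dimension. Next,
\eqref{driftrw} and \eqref{spec} give $\nn{P_0\Psi}\le C(NG_N)^{1/2}$. This is $o(B_N)$ if
$d\ge2$ or $\alpha<4/3$, and then $Z_N\Rightarrow Z$.

\subsection*{Failure of Condition \ref{drift} for $d=1$ and $\alpha\ge4/3$}

Suppose that $Z_N\Rightarrow Z$, and let $w=w_N$ be given by part (ii) of Theorem
\ref{main}. Since $B_N\le N^{3/4}$, we have $\nn{wP_0\Psi}=o(N^{3/4})$. Applying
\eqref{driftrw} to $wu$ and using \eqref{leib}, we get
\begin{equation}\label{contra}
\sup_{u\in\U_N}\big|\bE[hw^0u^0]\big|=o(N^{-1/4}).
\end{equation}
Put $L=[N^{1/2}]$, $s_x=(1-|x|/L)^+$ and
\[
\Lambda:=L^{-1/2}\sum_xs_x\,h\circ\theta_x,\qquad
\Lambda':=L^{-1/2}\sum_xs_x\,(hw^0)\circ\theta_x .
\]
Then $\bE(\Lambda\circ\theta_1-\Lambda)^2=2\Var(h)/L^2$. Hence, for a small fixed
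$\varepsilon>0$ and every $x$, the function
$u^0=u^1=\varepsilon\tanh(\Lambda\circ\theta_{-x})$ is in $\U_N$. By \eqref{contra} and
shift invariance, $\bE[(hw^0)\circ\theta_x\cdot\tanh\Lambda]=o(N^{-1/4})$ uniformly in $x$.
Since $\sum_xs_x=L$, it follows that $\bE[\Lambda'\tanh\Lambda]\to0$.

Let $\nabla_y:=w^0\circ\theta_y-w^0\circ\theta_{y-1}$. Summation by parts gives
\[
L^{1/2}(\Lambda'-w^0\Lambda)=\sum_{y=1}^{L}\nabla_y\sum_{x\ge y}s_x\,h\circ\theta_x
-\sum_{y=-L+1}^{0}\nabla_y\sum_{x<y}s_x\,h\circ\theta_x .
\]
Each inner sum has $L^2(\mathbf P)$ norm at most $CL^{1/2}$. Therefore
$\bE|\Lambda'-w^0\Lambda|\le CL\,\D(w)^{1/2}\to0$. Also $w^0\to1$ in $L^2(\mathbf P)$, and
$\Lambda$ is bounded in $L^2(\mathbf P)$. We conclude that $\bE[\Lambda\tanh\Lambda]\to0$.
This is impossible, since $y\tanh y>0$ for $y\ne0$ and $\Lambda$ converges in law to a
nondegenerate Gaussian variable. Theorem \ref{appl} is proved.\qed

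\section{Proof of part (i) of Theorem \ref{main} by martingale approximation}

For $\varepsilon>0$ put $\Psi_{N,\varepsilon}:=\Psi1_{[|\Psi|\le\varepsilon B_N]}$. By
Condition \ref{tails} and Karamata's theorem \cite{BGT}, as $N\to\infty$,
\begin{equation}\label{kar}
\begin{aligned}
NB_N^{-2}\|\Psi_{N,\varepsilon}\|_2^2&\to\frac{c_*\alpha}{2-\alpha}\,\varepsilon^{2-\alpha},\\
NB_N^{-1}\|\Psi_{N,\varepsilon}\|_1&\to\frac{c_*\alpha}{1-\alpha}\,\varepsilon^{1-\alpha}
&&\text{if }\alpha<1,\\
NB_N^{-1}\|\Psi-\Psi_{N,\varepsilon}\|_1&\to\frac{c_*\alpha}{\alpha-1}\,\varepsilon^{1-\alpha}
&&\text{if }\alpha>1.
\end{aligned}
\end{equation}

We rely on two known results. Let $\mathcal N_N:=\sum_{n\ge1}\delta_{(n/N,\Psi(X_n)/B_N)}$,
and let $\mathcal N$ be a Poisson point process with intensity $dt\,\nu(dy)$. Part (a) below
is due to Durrett and Resnick \cite[Section 3]{DR}. Part (b) is due to Tyran-Kami\'nska
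\cite[Theorem 4.1]{TK}.

\begin{theorem}\label{known}
Assume Condition \ref{tails}.
\begin{enumerate}
\item[(a)] Suppose that for all $t,\lambda>0$ and both signs,
\begin{equation}\label{comp}
\sum_{n=1}^{[Nt]}P1_{[\pm\Psi>\lambda B_N]}(X_{n-1})\to tc_\pm\lambda^{-\alpha}
\end{equation}
in probability, and that the largest term of the sum tends to $0$ in probability. Then
$\mathcal N_N$ converges in law to $\mathcal N$.
\item[(b)] $Z_N\Rightarrow Z$ if and only if $\mathcal N_N$ converges in law to
$\mathcal N$ and either $\alpha<1$ or, for every $\delta>0$,
\begin{equation}\label{small}
\lim_{\varepsilon\to0}\limsup_{N\to\infty}\Prob\Big(\max_{k\le N}\Big|\sum_{n=1}^k
\big(\Psi_{N,\varepsilon}(X_n)-\pi(\Psi_{N,\varepsilon})\big)\Big|\ge\delta B_N\Big)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{TK} one has $c_*=1$, and the centering is always a truncated mean. Passing to our
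conventions multiplies the processes by a constant and, by \eqref{kar}, adds deterministic
functions that converge locally uniformly to a linear function. Neither change affects the
statement.

The next lemma explains the choice of the norm \eqref{norm}. Its first step is the
forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}; see \cite{Wu1} for
nonreversible processes. The second step is a duality argument.

\begin{lemma}\label{maxineq}
For every stationary chain and every $g\in L^1(\pi)$,
\begin{equation}\label{max1}
\E\max_{k\le N}\Big|\sum_{n=0}^{k-1}g(X_n)\Big|\le5\nn g .
\end{equation}
If the chain is reversible, then for every $v\in L^2(\pi)$,
\begin{equation}\label{max2}
\E\max_{k\le N}|v(X_k)-v(X_0)|\le8\big(N\D(v)\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P^s:=(P+P^*)/2$. For $v\in L^2(\pi)$ set
\[
D_n:=v(X_n)-Pv(X_{n-1}),\qquad D_n^*:=v(X_{n-1})-P^*v(X_n).
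\]
The $D_n$ are martingale differences, and the $D_n^*$ are martingale differences in reversed
time. Adding them, we obtain
\begin{equation}\label{fb}
2\sum_{n=0}^{k-1}(I-P^s)v(X_n)=\sum_{n=1}^kD_n+\sum_{n=1}^kD_n^*
-(I-P^*)v(X_k)+(I-P^*)v(X_0).
\end{equation}
Up to sign, each of $D_n$, $D_n^*$ and $(I-P^*)v(X_n)$ is an orthogonal projection of
$v(X_n)-v(X_{n-1})$. Each therefore has second moment at most $2\D(v)$. Let
$a:=(2N\D(v))^{1/2}$. We claim that the maxima over $k\le N$ of the absolute values of the
four terms on the right of \eqref{fb} have $L^2$ norms at most $2a$, $3a$, $a$ and $a$. The
first bound is Doob's inequality. The second follows from the same inequality after writing
$\sum_{n\le k}D_n^*=\sum_{n\le N}D_n^*-\sum_{k<n\le N}D_n^*$. For the third, bound the
maximum of the squares by their sum. The fourth is clear. Thus
\begin{equation}\label{fb2}
\E\max_{k\le N}\Big|\sum_{n=0}^{k-1}(I-P^s)v(X_n)\Big|\le\tfrac72a\le5\big(N\D(v)\big)^{1/2}.
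\end{equation}

Consequently the left side of \eqref{max1} is at most $5\Phi(g)$, where
\[
\Phi(g):=\inf_{v\in L^2(\pi)}\Big\{N\|g-(I-P^s)v\|_1+\big(N\D(v)\big)^{1/2}\Big\}.
\]
This is a seminorm on $L^1(\pi)$, and $\Phi\le N\|\cdot\|_1$. By the Hahn--Banach theorem
there is a linear functional $\ell$ with $|\ell|\le\Phi$ and $\ell(g)=\Phi(g)$. It has the
form $\ell(f)=N\pi(uf)$ with $\|u\|_\infty\le1$. Moreover,
\[
N\D(u)=\ell\big((I-P^s)u\big)\le\Phi\big((I-P^s)u\big)\le\big(N\D(u)\big)^{1/2}.
\]
Hence $u\in\U_N$ and $\Phi(g)\le\nn g$. This proves \eqref{max1}.

For \eqref{max2}, write $v(X_k)-v(X_0)=\sum_{n=1}^kD_n-\sum_{n=0}^{k-1}(I-P)v(X_n)$. Since
$P=P^s$, Doob's inequality and \eqref{fb2} give the constant $2\sqrt2+5<8$.
\end{proof}

\begin{lemma}\label{trunc}
Assume Conditions \ref{tails} and \ref{jumps}. Then:
\begin{enumerate}
\item[(a)] $\nn{P_0(\Psi_N-\Psi_{N,\varepsilon})}=o(B_N)$ for every $\varepsilon>0$;
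\item[(b)] $\nn{V_N}\to0$ if $\alpha<1$, and $\nn{P_0(\Psi-\Psi_N)}=o(B_N)$ if $\alpha>1$;
\item[(c)] $N\|V_N\|_2^2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y=\Psi/B_N$. Up to sign, $(\Psi_N-\Psi_{N,\varepsilon})/B_N=y1_{[r<|y|\le R]}$,
where $r=\varepsilon\wedge1$ and $R=\varepsilon\vee1$. Given $\delta>0$, this function of
$y$ differs by at most $\delta1_{[|y|>r]}$ from a finite linear combination of indicators
$1_{[\pm y>\lambda]}$. By Condition \ref{jumps} and \eqref{basic},
\[
\limsup_{N\to\infty}B_N^{-1}\nn{P_0(\Psi_N-\Psi_{N,\varepsilon})}\le2\delta c_*r^{-\alpha}.
\]
Now let $\delta\to0$.

(b) Combine (a) with \eqref{basic} and \eqref{kar}. Let $\varepsilon\to0$ if $\alpha<1$, and
$\varepsilon\to\infty$ if $\alpha>1$.

(c) Let $A=[\pm\Psi>\lambda B_N]$ and $f=P1_A$. Since $0\le f\le1$, we have
$\D(f)\le\pi(f^2)\le\pi(A)=O(1/N)$. So $f/K\in\U_N$ for some constant $K$. Testing $P_01_A$
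against $f/K$ gives $N(\pi(f^2)-\pi(A)^2)\le K\nn{P_01_A}\to0$. Therefore
\begin{equation}\label{Psmall}
N\|P1_{[|\Psi|>\lambda B_N]}\|_2^2\to0,\qquad\lambda>0.
\end{equation}
For $\varepsilon<1$,
\[
\|V_N\|_2\le B_N^{-1}\|P\Psi_N\|_2\le B_N^{-1}\|\Psi_{N,\varepsilon}\|_2
+\|P1_{[|\Psi|>\varepsilon B_N]}\|_2 .
\]
Use \eqref{kar} and \eqref{Psmall}, and let $\varepsilon\to0$.
\end{proof}

\subsection*{Proof of part (i) of Theorem \ref{main}}

Apply \eqref{max1} to $g=P_01_{[\pm\Psi>\lambda B_N]}$ on consecutive blocks of length $N$.
By Conditions \ref{tails} and \ref{jumps}, the convergence \eqref{comp} holds in
probability, uniformly for $t$ in compact sets. The limit is continuous in $t$, so the
largest term of the sum tends to $0$. By Theorem \ref{known}(a), $\mathcal N_N$ converges in
law to $\mathcal N$.

Next, decompose
\begin{equation}\label{dec}
\frac1{B_N}\sum_{n=1}^k\big(\Psi_{N,\varepsilon}(X_n)-\pi(\Psi_{N,\varepsilon})\big)
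=\mathcal M_k+\sum_{n=0}^{k-1}V_N(X_n)
-\frac1{B_N}\sum_{n=0}^{k-1}P_0(\Psi_N-\Psi_{N,\varepsilon})(X_n),
\end{equation}
where
\[
\mathcal M_k:=\frac1{B_N}\sum_{n=1}^k
\big(\Psi_{N,\varepsilon}(X_n)-P\Psi_{N,\varepsilon}(X_{n-1})\big)
\]
is a martingale. By Doob's inequality and \eqref{kar},
\[
\limsup_{N\to\infty}\E\max_{k\le N}\mathcal M_k^2\le
\frac{4c_*\alpha}{2-\alpha}\,\varepsilon^{2-\alpha}.
\]
By Lemma \ref{trunc}(a) and \eqref{max1}, the last term of \eqref{dec} tends to $0$ in
probability, uniformly in $k\le N$. The middle term does not depend on $\varepsilon$. Hence
\eqref{small} is equivalent to \eqref{lln}.

By \eqref{max1}, the convergence $\nn{V_N}\to0$ implies \eqref{lln}. For $\alpha<1$ this
convergence holds by Lemma \ref{trunc}(b). All the assertions now follow from Theorem
\ref{known}(b).\qed

\subsection*{Proof of Corollary \ref{kv}}

By \eqref{kvcond}, $\nn{P_01_{[\pm\Psi>\lambda]}}\le N^{1/2}\eta(\lambda)$. This gives
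Condition \ref{jumps}. The identity
\[
\Psi_N=\int_0^{B_N}\big(1_{[\Psi>\lambda]}-1_{[-\Psi>\lambda]}\big)\,d\lambda
-B_N\big(1_{[\Psi>B_N]}-1_{[-\Psi>B_N]}\big)
\]
yields
\[
\nn{V_N}\le2N^{1/2}\Big(\frac1{B_N}\int_0^{B_N}\eta(\lambda)\,d\lambda+\eta(B_N)\Big).
\]
Since $\alpha<2$, Karamata's theorem gives
$\int_0^BT(\lambda)^{1/2}d\lambda\sim BT(B)^{1/2}/(1-\alpha/2)\to\infty$. Therefore
$\nn{V_N}=o\big((NT(B_N))^{1/2}\big)=o(1)$, and part (i) applies. Under \eqref{poinc} we may
take $\eta(\lambda)=C^{1/2}\|P1_{[|\Psi|>\lambda]}\|_2$.\qed

\section{Proof of parts (ii) and (iii) of Theorem \ref{main} by potential theory}

Consider functions $0\le g_N\le1$ such that, for some $\tau\in[0,\infty)$,
\begin{equation}\label{expo}
N\pi(g_N)\to\tau,\qquad\qquad\E\prod_{n=1}^{[Nt]}\big(1-g_N(X_n)\big)\to e^{-t\tau}
\quad\text{for all }t>0 .
\end{equation}
If the chain is killed at each step $n\ge1$ with probability $g_N(X_n)$, then \eqref{expo}
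says that the killing time is asymptotically exponential, with the rate it would have under
independence. The first lemma does not use reversibility.

\begin{lemma}\label{kill}
Assume Condition \ref{tails}.
\begin{enumerate}
\item[(a)] If $Z_N\Rightarrow Z$, then \eqref{expo} holds for
$g_N=1_{[\pm\Psi>\lambda B_N]}$, with $\tau=c_\pm\lambda^{-\alpha}$.
\item[(b)] If $\alpha<1$, $\Psi\ge0$ and $Z_N(1)$ converges in law to $Z(1)$, then for every
$\xi>0$, \eqref{expo} holds for $g_N=1-e^{-\xi\Psi/B_N}$, with
$\tau=\int(1-e^{-\xi y})\,\nu(dy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The largest upward jump on $[0,t]$ is a $J_1$-continuous functional at paths that are
continuous at $t$. For $Z$ it is at most $\lambda$ with probability
$\exp(-tc_+\lambda^{-\alpha})$, which is continuous in $\lambda$. The jumps of $Z_N$ are
$(\Psi(X_n)-c_N)/B_N$, and $c_N/B_N\to0$. This proves the claim for the sign $+$. The other
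sign is symmetric.

(b) The first limit in \eqref{expo} follows from Condition \ref{tails} and \eqref{kar}.
Condition \ref{tails} also gives $B_{[Nt]}/B_N\to t^{1/\alpha}$. Hence $Z_N(t)$ converges in
law to $t^{1/\alpha}Z(1)$, which has the law of $Z(t)$. The expectation in \eqref{expo} is
$\E e^{-\xi Z_N(t)}$, and it tends to $\E e^{-\xi Z(t)}=e^{-t\tau}$.
\end{proof}

Exponential approximations for rare events of reversible chains are usually derived from a
bound on the relaxation time, as in Aldous and Brown \cite{AB}. The next proposition argues
in the opposite direction, from the exponential law to an estimate in the Dirichlet form.
It uses a discounted equilibrium potential and its equilibrium measure.

\begin{prop}\label{pot}
If the chain is reversible and \eqref{expo} holds, then $\nn{P_0g_N}\to0$.
\end{prop}

\begin{proof}
Write $g=g_N$. Fix $\sigma>0$, and for $N>\sigma$ put $\beta=1-\sigma/N$. Let $H\ge1$ be the
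killing time, and set
\[
v(x):=\E[\beta^H\mid X_0=x],\qquad f:=g(1-v),\qquad\rho:=\frac\tau{\tau+\sigma},
\]
with $\beta^\infty=0$. Then $0\le v\le1$ and $0\le f\le g$. By \eqref{expo},
$\Prob(H>Nt)\to e^{-t\tau}$, and so $\pi(v)\to\rho$. Conditioning on the first step gives
$v=\beta P(g+(1-g)v)=\beta Pv+\beta Pf$. In particular $\beta Pv\le v$, and
\begin{equation}\label{eqm}
\beta Pf=\frac\sigma Nv+\beta(I-P)v .
\end{equation}
Integrating \eqref{eqm}, we get $N\pi(f)\to\sigma\rho$. Hence
\begin{equation}\label{gv}
N\|g-f\|_1=N\pi(gv)\to\tau-\sigma\rho=\tau\rho .
\end{equation}

Now multiply \eqref{eqm} by $Nv$ and integrate. By reversibility,
\[
\sigma\pi(v^2)+\beta N\D(v)=N\beta\,\pi(vPf)=N\pi(f\cdot\beta Pv)\le N\pi(gv).
\]
Together with \eqref{gv} and $\pi(v)\to\rho$, this gives
\begin{equation}\label{twob}
\limsup_{N\to\infty}N\D(v)\le\tau\rho,\qquad
\limsup_{N\to\infty}\sigma\Var_\pi(v)\le\tau\rho-\sigma\rho^2=\tau\rho^2 .
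\end{equation}

Finally, subtract the means in \eqref{eqm} and test against $u\in\U_N$. By \eqref{cs},
\[
\nn{P_0f}\le\frac\sigma\beta\Var_\pi(v)^{1/2}+\big(N\D(v)\big)^{1/2}.
\]
From \eqref{basic}, \eqref{gv} and \eqref{twob} we conclude that
\[
\limsup_{N\to\infty}\nn{P_0g}\le2\tau\rho+\rho(\sigma\tau)^{1/2}+(\tau\rho)^{1/2}.
\]
Since $\rho\le\tau/\sigma$, the right side tends to $0$ as $\sigma\to\infty$.
\end{proof}

\subsection*{Proof of part (ii): necessity}

Suppose that $Z_N\Rightarrow Z$. Lemma \ref{kill}(a) and Proposition \ref{pot} give
Condition \ref{jumps}. By part (i), \eqref{lln} holds. We construct the cut-off from a
Feynman--Kac resolvent. Write $V=V_N$ and $\beta=1-1/N$, and let
\[
\varphi(x):=(1-\beta)\sum_{k\ge0}\beta^k\,
\E\Big[\exp\Big\{i\sum_{n=0}^{k-1}V(X_n)\Big\}\Bigm|X_0=x\Big].
\]
Clearly $|\varphi|\le1$. By stationarity, \eqref{lln} remains true with the maximum taken
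over $k\le LN$, for any fixed $L$. The terms with $k>LN$ have total weight at most $e^{-L}$.
Hence $\|1-\varphi\|_1\to0$.

By the Markov property, $\varphi=1-\beta+\beta e^{iV}P\varphi$. Solving for $P\varphi$, we
find
\begin{equation}\label{fk}
(I-P)\varphi=(1-e^{-iV})\varphi+\frac{e^{-iV}(1-\varphi)}{N-1}=iV\varphi+r,
\qquad|r|\le\frac{V^2}2+\frac{|1-\varphi|}{N-1}.
\end{equation}
By Lemma \ref{trunc}(c), $N\|r\|_1\to0$. Multiply \eqref{fk} by $\bar\varphi$, integrate and
take real parts. The term $i\pi(V|\varphi|^2)$ drops out, and
\[
\D(\operatorname{Re}\varphi)+\D(\operatorname{Im}\varphi)
=\operatorname{Re}\pi(\bar\varphi r)\le\|r\|_1=o(1/N).
\]
Put $w_N:=\operatorname{Re}\varphi$. Then $\|w_N\|_\infty\le1$, $\pi(w_N)\to1$ and
$N\D(w_N)\to0$. The imaginary part of \eqref{fk} reads
$w_NV=(I-P)\operatorname{Im}\varphi-\operatorname{Im}r$. By \eqref{cs},
\[
\nn{w_NV}\le\big(N\D(\operatorname{Im}\varphi)\big)^{1/2}+N\|r\|_1\to0 .
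\]
Thus Condition \ref{drift} holds.\qed

\subsection*{Proof of part (ii): sufficiency}

Assume Conditions \ref{jumps} and \ref{drift}. We have $\E|1-w_N(X_0)|\to0$. By
\eqref{max2}, the event
\[
\Omega_N:=\big[w_N(X_n)\ge\tfrac12\text{ for all }n\le N\big]
\]
has probability tending to $1$. Let $z_N:=1/\max(w_N,\frac12)$. Then $\|z_N\|_\infty\le2$
and $\D(z_N)^{1/2}\le4\D(w_N)^{1/2}$. By \eqref{leib}, for large $N$ we have
$uz_N/6\in\U_N$ whenever $u\in\U_N$. Therefore
\[
\nn{z_Nw_NV_N}\le6\nn{w_NV_N}\to0 .
\]
On $\Omega_N$ the functions $z_Nw_NV_N$ and $V_N$ agree at $X_0,\dots,X_N$. So \eqref{lln}
follows from \eqref{max1}, and part (i) gives $Z_N\Rightarrow Z$. For $\alpha<1$, Lemma
\ref{trunc}(b) shows that Condition \ref{jumps} implies Condition \ref{drift} with
$w_N\equiv1$.\qed

\subsection*{Proof of part (iii)}

Put $y=\Psi/B_N$. By Lemma \ref{kill}(b) and Proposition \ref{pot},
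$\nn{P_0(1-e^{-jy})}\to0$ for every integer $j\ge1$. Fix $0<\delta<\lambda$. Let $\psi$ be a
continuous function with values in $[0,1]$, equal to $0$ on $[0,\lambda-\delta]$ and to $1$
on $[\lambda+\delta,\infty)$. Then $\psi(y)/(1-e^{-y})$ extends to a continuous function of
$e^{-y}\in[0,1]$. By the Weierstrass theorem there is a polynomial $Q$ such that
\[
\big|1_{[y>\lambda]}-(1-e^{-y})Q(e^{-y})\big|\le\delta(1-e^{-y})+1_{[|y-\lambda|\le\delta]}.
\]
The function $(1-e^{-y})Q(e^{-y})$ is a linear combination of the functions $1-e^{-jy}$. By
\eqref{basic},
\[
\limsup_{N\to\infty}\nn{P_01_{[\Psi>\lambda B_N]}}
\le2\delta\int(1-e^{-s})\,\nu(ds)+2\nu\big([\lambda-\delta,\lambda+\delta]\big).
\]
Letting $\delta\to0$ gives Condition \ref{jumps}. Part (i) then gives
$Z_N\Rightarrow Z$.\qed

\section{Proof of Theorem \ref{global}}

We first show that uniform integrability can be tested on small sets. The argument is the
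level set method familiar from Cheeger's inequality. Let
\[
\kappa(\delta):=\sup_{0<\pi(A)\le\delta}\frac{\Prob(X_0\in A,\,X_1\in A)}{\pi(A)} .
\]

\begin{lemma}\label{sse}
If $\kappa(\delta)\to0$ as $\delta\to0$, then $P$ is uniformly integrable.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $\pi(f>0)\le\delta$. Then
\[
\E\big(f(X_0)\wedge f(X_1)\big)^2=\int_0^\infty\Prob\big(f^2(X_0)>s,\,f^2(X_1)>s\big)\,ds
\le\kappa(\delta)\|f\|_2^2 .
\]
Also $\E(f(X_0)\vee f(X_1))^2\le2\|f\|_2^2$. A product of two numbers is their minimum times
their maximum, so $\pi(fPf)\le(2\kappa(\delta))^{1/2}\|f\|_2^2$.

Now let $f,g\ge0$ have $L^2$ norm at most $1$, and let $g$ vanish outside a set $A$. Put
$f'=f1_{[f>L]}$. The function $g+f'$ has $L^2$ norm at most $2$, and it vanishes outside a
set of measure at most $\pi(A)+L^{-2}$. Therefore
\[
\pi(gPf)\le L\pi(A)^{1/2}+\pi\big((g+f')P(g+f')\big)
\le L\pi(A)^{1/2}+4\big(2\kappa(\pi(A)+L^{-2})\big)^{1/2}.
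\]
Choose $L=\pi(A)^{-1/4}$. Since $|Pf|\le P|f|$, we obtain
$\sup_{\|f\|_2\le1}\|1_APf\|_2\to0$ as $\pi(A)\to0$. This is uniform integrability.
\end{proof}

\subsection*{Proof that (a) implies (b)}

Wang \cite[Theorem 1.1]{Wa} proved that an ergodic Markov operator, symmetric or not,
satisfies the Poincar\'e inequality $\Var_\pi(u)\le C\D(u)$ if and only if
\[
\lim_{R\to\infty}\sup_{\|f\|_2\le1}\pi\big(f(Pf-R)^+\big)<1 .
\]
For a uniformly integrable operator this limit is $0$. Next, let
$f_\lambda:=T(\lambda)^{-1/2}P1_{[|\Psi|>\lambda]}$. Then
$\|f_\lambda\|_1=T(\lambda)^{1/2}\to0$, and the family $\{f_\lambda^2\}$ is uniformly
integrable. Hence $\|f_\lambda\|_2\to0$. Both parts of \eqref{poinc} hold, and Corollary
\ref{kv} gives (b). Clearly (b) implies (c) and (d).\qed

\subsection*{Proof that each of (c) and (d) implies (a)}

Let $\Psi\ge0$ satisfy $\pi(\Psi>\lambda)\sim\lambda^{-\alpha}$. Put
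$g_N=1_{[\Psi>N^{1/\alpha}]}$ in case (c), and $g_N=1-\exp(-\Psi/N^{1/\alpha})$ in case (d).
By Lemma \ref{kill}, \eqref{expo} holds with some $\tau>0$. In both cases $g_N=0$ on
$[\Psi=0]$ and $g_N\ge1/2$ on $[\Psi>N^{1/\alpha}]$.

Suppose that the chain is not ergodic. A nonconstant solution of $Pu=u$ has $\D(u)=0$. So
one of its level sets $A$ satisfies $0<\pi(A)<1$ and $1_A(X_1)=1_A(X_0)$ a.s. Since $\pi$
has no atoms, we can choose $\Psi$ as above that vanishes outside $A$. The product in
\eqref{expo} then equals $1$ on $[X_0\notin A]$. Thus $e^{-t\tau}\ge1-\pi(A)$ for all $t$,
which is false. The chain is therefore ergodic.

We return to a general $\Psi$ as above. Grouping the factors in pairs, we have
\[
1-\prod_{n=1}^k\big(1-g_N(X_n)\big)\le
\sum_{n=1}^kg_N(X_n)-\sum_{1\le j\le k/2}g_N(X_{2j-1})g_N(X_{2j}).
\]
Take $k=[Nt]$ and compute expectations. By \eqref{expo},
\[
1-e^{-t\tau}\le t\tau-\frac t2\limsup_{N\to\infty}N\E\big[g_N(X_0)g_N(X_1)\big].
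\]
Dividing by $t$ and letting $t\to0$ shows that the upper limit is $0$. Hence, for every such
$\Psi$,
\begin{equation}\label{noclust}
N\,\Prob\big(\Psi(X_0)>N^{1/\alpha},\ \Psi(X_1)>N^{1/\alpha}\big)\to0 .
\end{equation}

Suppose now that $P$ is not uniformly integrable. By Lemma \ref{sse} there are
$\varepsilon>0$ and sets $A_k$, $k\ge1$, with
\[
0<\pi(A_{k+1})\le\tfrac12\pi(A_k),\qquad
\Prob(X_0\in A_k,\,X_1\in A_k)\ge\varepsilon\pi(A_k).
\]
The sets $C_k:=\bigcup_{j\ge k}A_j$ decrease, and $\pi(C_k)\le2\pi(A_k)\to0$. Since $\pi$
has no atoms, there is a function $U$, uniformly distributed on $(0,1)$ under $\pi$, such
that $C_k=[U<\pi(C_k)]$ up to null sets. It is built separately on the complement of $C_1$
and on each difference $C_k\setminus C_{k+1}$. Let $\Psi:=U^{-1/\alpha}$ and
$N_k:=[1/\pi(C_k)]$. Then $\pi(\Psi>\lambda)=\lambda^{-\alpha}$ for $\lambda\ge1$, and
\[
[\Psi>N_k^{1/\alpha}]=[U<1/N_k]\supset C_k\supset A_k .
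\]
For $N=N_k$ the left side of \eqref{noclust} is at least $\varepsilon N_k\pi(C_k)/2$, which
tends to $\varepsilon/2$. This contradiction proves (a).\qed

\end{document}
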